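\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,mathtools,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\diam}{diam}

\title[Borsuk's conjecture near Jung's bound]{Borsuk's conjecture holds near Jung's bound up to dimension eight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52C17; Secondary 52A20}
\keywords{Borsuk's problem, Jung's theorem, Reuleaux simplex, diameter graph}

\begin{document}
\begin{abstract}
Borsuk's conjecture is undecided exactly in dimensions four to eight. In
each of these dimensions we prove it for all sets of diameter one that lie
in a Reuleaux simplex, and for all sets whose circumradius is sufficiently
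close to Jung's bound. Up to dimension seven, assigning each point to a
nearest vertex of the simplex gives the required partition. In dimension
eight this rule fails only at $126$ points, and can be repaired near them.
We also show that five parts suffice for every four-dimensional set of
diameter one containing a regular tetrahedron with unit edges. No computer
calculation is used. The unrestricted conjecture remains open in these
dimensions.
\end{abstract}

\maketitle

\section{Introduction}

For a bounded set $K$ of positive diameter in the Euclidean space $\E^n$,
let $b(K)$ be the least number of sets of smaller diameter needed to
cover $K$. The \emph{Borsuk number} $b_n$ is the largest value of $b(K)$.
Borsuk's conjecture~\cite{Borsuk}, that $b_n=n+1$, is true for $n\le3$.
It fails for large $n$, since Kahn and Kalai~\cite{KK} proved that
$b_n\ge1.2^{\sqrt n}$ for all sufficiently large $n$. A recent example of
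OpenAI~\cite{OpenAI} shows that it fails for every $n\ge9$.

In the five remaining dimensions the upper bounds have improved quickly.
Lassak's estimate $b_4\le9$~\cite{Lassak} was lowered to $8$ by Tolmachev
and Voronov~\cite{TV} and to $7$ by Arman, Bondarenko, Prymak and
Radchenko~\cite{ABPR}. Tolmachev~\cite{Tolmachev} then obtained
\[
 b_4\le6,\qquad b_5\le12,\qquad b_6\le31,\qquad b_7\le45,\qquad b_8\le89,
\]
and reports that Chalmers announced the first inequality independently.
The conjectured value $n+1$ is known for special classes, among them smooth
convex bodies~\cite{Hadwiger} and sets with all the symmetries of a regular
simplex~\cite{Rogers}. We obtain it for two classes in which neither
smoothness nor symmetry is required.

The \emph{Reuleaux simplex} $\mathcal R_n\subset\E^n$ is the intersection
of the closed unit balls centred at the vertices of a regular $n$-simplex
with unit edges. For $n\ge3$ its diameter exceeds one. It contains every
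set of diameter one that includes these vertices.

\begin{theorem}\label{thm:main}
Let $2\le n\le8$. Every set $K\subset\mathcal R_n$ of diameter one
satisfies $b(K)\le n+1$. In particular, $b(K)=n+1$ for every set
$K\subset\E^n$ of diameter one having $n+1$ points at mutual distance one.
\end{theorem}

By Jung's theorem~\cite{Jung}, the squared circumradius of a set of
diameter one in $\E^n$ is at most $n/(2n+2)$.

\begin{theorem}\label{thm:jung}
There is $\varepsilon>0$ with the following property. If $2\le n\le8$ and
$K\subset\E^n$ has diameter one and squared circumradius at least
$n/(2n+2)-\varepsilon$, then $b(K)\le n+1$.
\end{theorem}

In dimension four, one vertex of the simplex can be omitted.

\begin{theorem}\label{thm:tetra}
If a set $K\subset\E^4$ of diameter one has four points at mutual distance
one, then $b(K)\le5$.
\end{theorem}

A restriction on the dimension is necessary. Every set of diameter one
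in $\E^m$ fits into a Reuleaux simplex of dimension $O(m^3)$, so
Theorems~\ref{thm:main} and~\ref{thm:jung} are false for large $n$; see
Proposition~\ref{prop:embed}.

These results fall short of the principal open problem, which is to decide
whether $b_4=5$. They give the exact bound for special classes of sets and
do not improve the bounds on $b_n$ quoted above. The number $\varepsilon$
comes from compactness and is not computed.

The closest earlier argument is the treatment of large circumradius
in~\cite[Section~3.2]{ABPR}, where seven balls are used in $\E^4$. Its
second-moment estimate for a single point appears below
as~\eqref{eq:two} and in Lemma~\ref{lem:lower}. A direct adaptation of that
estimate handles $n\le6$ in Theorem~\ref{thm:main}. To reach dimensions
seven and eight we estimate both ends of a diameter together. The proof of
Theorem~\ref{thm:tetra} follows Lassak's pattern of one cap and several
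lower cells, and its choice of sign is the one made in the frame lemma
of~\cite{Tolmachev}.

\subsection{Outline of the proof}
We describe a point by the amounts by which its squared distances to the
vertices fall short of the squared diameter. These coordinates are
nonnegative on the Reuleaux simplex, and the largest one corresponds to a
nearest vertex.

Suppose that the two ends of a diameter have a common nearest vertex.
Dividing the coordinates of each end by their maximum gives two points of
a cube. Four elementary inequalities for these points are inconsistent
when $n\le7$. When $n=8$, they force both points to be vertices of the
cube with five nonzero coordinates.

Thus in dimension eight the offending diameters are the edges of a
five-regular graph on $126$ vertices. We let each vertex choose an incident
edge, no edge being chosen twice. A small ball around the vertex is
transferred to the cell containing the chosen edge. A first-order estimate
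shows that the new parts contain no diameter of $K$.

Section~\ref{sec:coordinates} introduces the coordinates, and
Section~\ref{sec:cells} finds all diameters inside a cell.
Section~\ref{sec:eight} deals with dimension eight.
Section~\ref{sec:proofs} completes the proofs of Theorems~\ref{thm:main}
and~\ref{thm:jung} and treats large dimensions.
Section~\ref{sec:tetra} proves Theorem~\ref{thm:tetra}.

\subsection{Notation}
The inner product and norm are $\ip{\cdot}{\cdot}$ and $\norm{\cdot}$.
Open and closed balls are denoted by $B(c,R)$ and $\overline B(c,R)$.
The vectors $e_j$ form the standard basis, $\one_I=\sum_{j\in I}e_j$, and
$\one$ is the vector with all coordinates equal to one.

Passing to the closure, we always assume that $K$ is compact. A closed
subset of $K$ then has smaller diameter precisely when it contains no two
points at distance $\diam K$. Except in the proof of
Theorem~\ref{thm:jung}, we multiply all distances by $\sqrt2$, so that
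$\diam K=\sqrt2$. We put
\[
 N=n+1,\qquad \nu=\sqrt N .
\]

\section{Coordinates on the Reuleaux simplex}\label{sec:coordinates}

Identify $\E^n$ with the hyperplane $H=\{x\in\E^N:\sum_jx_j=1\}$. The
rescaled Reuleaux simplex is
\[
 \mathcal R=\{x\in H:\norm{x-e_j}^2\le2\text{ for }1\le j\le N\}.
\]
For $x\in H$, define $y=y(x)\in\E^N$ and the real number $t=t(x)$ by
\[
 y_j=1-\tfrac12\norm{x-e_j}^2,\qquad t=\tfrac\nu2\bigl(1-\norm x^2\bigr).
\]
We write $y',t'$ for the same quantities at a second point $x'$.

\begin{lemma}\label{lem:coordinates}
For $x,x'\in H$ we have $x=y-(t/\nu)\one$ and
\begin{gather}
 \sum_jy_j=1+\nu t,\qquad \norm y^2=1+t^2,\label{eq:moments}\\
 1-\tfrac12\norm{x-x'}^2=\ip y{y'}-tt'.\label{eq:distance}
\end{gather}
If $x\in\mathcal R$, then $0\le y_j\le1$ for all $j$, and $t\ge0$.
\end{lemma}
\begin{proof}
Expanding $\norm{x-e_j}^2$ gives $y_j=x_j+t/\nu$. Summation gives the
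first identity in~\eqref{eq:moments}. Next,
\[
 \ip y{y'}=\ip x{x'}+\frac{t+t'}\nu+tt'
 =1-\tfrac12\norm{x-x'}^2+tt'.
\]
This is~\eqref{eq:distance}, and the case $x'=x$ is the second identity
in~\eqref{eq:moments}. For $x\in\mathcal R$ the bounds on $y_j$ hold by
definition, and hence $1+\nu t=\sum_jy_j\ge\norm y\ge1$.
\end{proof}

The \emph{cell} of the vertex $e_i$ is the compact convex set
\[
 V_i=\{x\in\mathcal R:x_i\ge x_j\text{ for all }j\}.
\]
Equivalently, $y_i$ is a largest coordinate of $y$. The $N$ cells cover
$\mathcal R$.

\section{Diameters inside a cell}\label{sec:cells}

We first record a numerical inequality.

\begin{lemma}\label{lem:scalar}
If $\sigma,\tau\ge0$ and $\sigma^2+\sigma\le\tau(3-\tau)$, then
$\sigma^2\le(2\tau+1)/3$.
\end{lemma}
\begin{proof}
Let $v=\sqrt{(2\tau+1)/3}$, so that $\tau=(3v^2-1)/2$. Then
\[
 4\bigl(v^2+v-\tau(3-\tau)\bigr)=9v^4-20v^2+4v+7
 =(v-1)^2(9v^2+18v+7).
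\]
This is nonnegative. Hence $\sigma^2+\sigma\le v^2+v$, and $\sigma\le v$.
\end{proof}

For $N=9$, let $\mathcal I$ be the family of the $126$ five-element
subsets of $\{1,\ldots,9\}$, and put
\[
 x_I=\tfrac12\one_I-\tfrac16\one,\qquad I\in\mathcal I.
\]
Then $x_I\in H$, $y(x_I)=\tfrac12\one_I$ and $t(x_I)=\tfrac12$. In
particular $x_I\in V_i$ for every $i\in I$. If $|I\cap J|=1$, then
$\norm{x_I-x_J}^2=2$. The next proposition says that there are no other
pairs at this distance in a cell.

\begin{proposition}\label{prop:cells}
Let $N\le9$, and suppose that $x,x'\in V_i$ and $\norm{x-x'}^2=2$. Then
$N=9$, $x=x_I$ and $x'=x_J$ for some $I,J\in\mathcal I$ with
$I\cap J=\{i\}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:coordinates}, $0<y_i\le1$. Put
\[
 s=1/y_i\ge1,\qquad p=sy,\qquad \tau=st\ge0,
\]
and define $s',p',\tau'$ in the same way. The vectors $p,p'$ belong to
$[0,1]^N$, and $p_i=p_i'=1$. Equations~\eqref{eq:moments}
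and~\eqref{eq:distance} become
\[
 \sum_jp_j=s+\nu\tau,\qquad \norm p^2=s^2+\tau^2,\qquad
 \ip p{p'}=\tau\tau',
\]
together with the first two identities for $p'$. Write $T=\tau+\tau'$.
We substitute these identities into the four inequalities
\begin{gather*}
 \sum_jp_jp_j'\ge1,\qquad \sum_jp_j(1-p_j)\ge0,\\
 \sum_j(1-p_j)(1-p_j')\ge0,\qquad \sum_j(p_j+p_j'-1)^2\ge1 .
\end{gather*}
All their terms are nonnegative, and in the first and last sums the term
with $j=i$ equals one. The results, in the same order, are
\begin{gather}
 \tau\tau'\ge1,\label{eq:one}\\
 s^2-s\le\tau(\nu-\tau),\label{eq:two}\\
 s+s'\le(\nu-\tau)(\nu-\tau'),\label{eq:three}\\
 (s-1)^2+(s'-1)^2+(\nu-T)^2\ge3.\label{eq:four}
\end{gather}
Inequality~\eqref{eq:two} also holds for $s',\tau'$.

By~\eqref{eq:one}, both $\tau$ and $\tau'$ are positive and $T\ge2$.
By~\eqref{eq:two}, neither exceeds $\nu$. Therefore~\eqref{eq:three} gives
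$2\le(\nu-T/2)^2$ with $\nu-T/2\ge0$, and so
\begin{equation}\label{eq:range}
 2\le T\le2\nu-2\sqrt2\le6-2\sqrt2<\tfrac{10}3 .
\end{equation}
If $N\le8$, then $2\nu-2\sqrt2\le\nu$, and hence $0\le\nu-T<3-T$. Thus
in all cases
\begin{equation}\label{eq:compare}
 (\nu-T)^2\le(3-T)^2,
\end{equation}
with equality only when $N=9$.

Since $\nu\le3$, inequality~\eqref{eq:two} allows us to apply
Lemma~\ref{lem:scalar} with $\sigma=s-1$, and likewise with $s'-1$:
\begin{equation}\label{eq:tangent}
 (s-1)^2\le\frac{2\tau+1}3,\qquad (s'-1)^2\le\frac{2\tau'+1}3 .
\end{equation}
Inserting~\eqref{eq:compare} and~\eqref{eq:tangent} into~\eqref{eq:four},
we find
\[
 0\le\frac{2T+2}3+(3-T)^2-3=\frac{(T-2)(3T-10)}3 .
\]
In view of~\eqref{eq:range}, this forces $T=2$ and equality
in~\eqref{eq:compare} and~\eqref{eq:tangent}. Consequently $N=9$.
Also $\tau=\tau'=1$ by~\eqref{eq:one}, and then $s=s'=2$.

Now $\sum_jp_j=5=\norm p^2$. Since $p\in[0,1]^9$, it follows that
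$p=\one_I$ for some $I\in\mathcal I$. Similarly $p'=\one_J$, and
$\ip p{p'}=1$ gives $I\cap J=\{i\}$. Finally $y=\tfrac12\one_I$ and
$t=\tfrac12$, so $x=x_I$. In the same way $x'=x_J$.
\end{proof}

\section{The partition in dimension eight}\label{sec:eight}

In this section $N=9$. We need to know that an exceptional diameter
shortens at a linear rate when one of its ends moves inside the cell.

\begin{lemma}\label{lem:local}
Let $I,J\in\mathcal I$ and $I\cap J=\{i\}$. Every $x\in V_i$ sufficiently
close to $x_I$ satisfies
\[
 2-\norm{x-x_J}^2\ge\tfrac1{20}\norm{x-x_I}.
\]
\end{lemma}
\begin{proof}
Put $\xi=x-x_I$ and
\[
 A=y_i-\tfrac12,\qquad B=t-\tfrac12,\qquad
 \alpha=\sum_{j\in I}(y_i-y_j),\qquad \beta=\sum_{j\notin I}y_j .
\]
Every summand in $\alpha$ and $\beta$ is nonnegative, because $x\in V_i$.
These summands, as well as $A$ and $B$, are polynomials in $x$ vanishing
at $x_I$, and hence are $O(\norm\xi)$. The two
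identities~\eqref{eq:moments} therefore read
\[
 5A-\alpha+\beta=3B,\qquad 5A-\alpha=B+O(\norm\xi^2).
\]
Solving them gives
\[
 B=\frac\beta2+O(\norm\xi^2),\qquad
 A=\frac\alpha5+\frac\beta{10}+O(\norm\xi^2).
\]
The set $J$ consists of $i$ and the complement of $I$.
By~\eqref{eq:distance},
\[
 2-\norm{x-x_J}^2=\sum_{j\in J}y_j-t=A+\beta-B
 =\frac{\alpha+3\beta}5+O(\norm\xi^2).
\]
On the other hand, $\xi_j=A-(y_i-y_j)-B/3$ for $j\in I$, and
$\xi_j=y_j-B/3$ for $j\notin I$. Thus
\[
 \norm\xi\le5|A|+3|B|+\alpha+\beta\le2\alpha+3\beta+O(\norm\xi^2).
\]
Together these estimates give
$2-\norm{x-x_J}^2\ge\tfrac1{10}\norm\xi-O(\norm\xi^2)$.
\end{proof}

The next lemma decides which cell receives each exceptional point.

\begin{lemma}\label{lem:choice}
One can choose $f(I)\in I$ for every $I\in\mathcal I$ so that
$f(I)\ne f(J)$ whenever $|I\cap J|=1$.
\end{lemma}
\begin{proof}
Join $I$ and $J$ by an edge labelled $i$ when $I\cap J=\{i\}$. Each
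$I$ lies on exactly one edge labelled $i$ for each $i\in I$, so the graph
is five-regular. Any $k$ vertices meet at least $5k/2\ge k$ edges. By
Hall's theorem, the vertices can choose distinct incident edges. Let
$f(I)$ be the label of the edge chosen by $I$. If $I\cap J=\{i\}$ and
$f(I)=f(J)$, then both values equal $i$. Both vertices would then have
chosen the edge $IJ$, which is impossible.
\end{proof}

\begin{proposition}\label{prop:eight}
Let $N=9$, and let $K\subset\mathcal R$ be compact with
$\diam K=\sqrt2$. Then $b(K)\le9$.
\end{proposition}
\begin{proof}
For $\eta>0$ and $1\le i\le9$, define
\[
 U_i(\eta)=K\cap\biggl(
 \Bigl(V_i\setminus\bigcup_{I\in\mathcal I}B(x_I,\eta)\Bigr)
 \cup\bigcup_{f(I)=i}\overline B(x_I,\eta)\biggr).
\]
These nine compact sets cover $K$. Suppose that for every $\eta$ one of
them contains two points at distance $\sqrt2$. By compactness, there are
an index $i$, numbers $\eta_k\to0$, and convergent sequences
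$u_k,v_k\in U_i(\eta_k)$ with $\norm{u_k-v_k}^2=2$.

If $f(I)=i$, then $x_I\in V_i$. Hence every point of $U_i(\eta)$ is
within distance $\eta$ of $V_i$, and both limits belong to $K\cap V_i$.
By Proposition~\ref{prop:cells}, $u_k\to x_I$ and $v_k\to x_J$ for some
$I,J$ with $I\cap J=\{i\}$. In particular, $x_I,x_J\in K$. By
Lemma~\ref{lem:choice}, after interchanging the two sequences if
necessary, we have $f(I)\ne i$.

For large $k$, the point $u_k$ lies in none of the balls
$\overline B(x_L,\eta_k)$ with $f(L)=i$, because their centres differ
from $x_I$. Therefore $u_k\in V_i$ and $u_k\ne x_I$. Put $\xi=u_k-x_I$
and $\xi'=v_k-x_J$. Since $\norm{x_I-x_J}^2=2$, expansion gives
\[
 2-\norm{u_k-v_k}^2
 =\bigl(2-\norm{u_k-x_J}^2\bigr)+\bigl(2-\norm{v_k-x_I}^2\bigr)
 +2\ip\xi{\xi'}.
\]
The left side is zero. The first bracket is at least $\norm\xi/20$ by
Lemma~\ref{lem:local}. The second is nonnegative, since $v_k$ and $x_I$
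both belong to $K$. We obtain
\[
 0\ge\norm\xi\bigl(\tfrac1{20}-2\norm{\xi'}\bigr).
\]
This is false for large $k$, since $\xi\ne0$ and $\xi'\to0$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\le7$, Proposition~\ref{prop:cells} shows that each of the $n+1$
compact sets $K\cap V_i$ has smaller diameter than $K$. For $n=8$, use
Proposition~\ref{prop:eight}. If $K$ has $n+1$ points at mutual distance
$\diam K$, then it lies in the Reuleaux simplex they determine. No part
of smaller diameter contains two of them, so $b(K)=n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jung}]
Suppose that no $\varepsilon$ works. Then, for some fixed $n\le8$, there
are compact sets $K_k\subset\E^n$ of diameter one with $b(K_k)>n+1$ whose
squared circumradii tend to $n/(2n+2)$. Translate them to contain the
origin and pass to a subsequence converging in the Hausdorff metric to a
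compact set $K$. Diameter and circumradius are continuous in this metric.
Thus $K$ has diameter one and squared circumradius $r=n/(2n+2)$.

We recall the equality case of Jung's theorem. The circumcentre of $K$ is
a convex combination, with positive weights $\lambda_j$, of $m\le n+1$
points $p_j\in K$ on the circumsphere; see~\cite[Section~2]{ABPR}, where
the argument given applies in every dimension. Hence
\[
 r=\sum_{j<l}\lambda_j\lambda_l\norm{p_j-p_l}^2
 \le\tfrac12\Bigl(1-\sum_j\lambda_j^2\Bigr)\le\frac{m-1}{2m}.
\]
Our value of $r$ forces $m=n+1$ and $\norm{p_j-p_l}=1$ for all $j\ne l$.

By Theorem~\ref{thm:main}, $K$ is covered by $n+1$ sets of diameter at
most $1-3\eta$ for some $\eta>0$. Their $\eta$-neighbourhoods have
diameter at most $1-\eta$ and cover $K_k$ for large $k$. This contradicts
$b(K_k)>n+1$.
\end{proof}

\subsection{Large dimensions}
Up to a polynomial increase in the dimension, subsets of Reuleaux
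simplices are as general as arbitrary sets.

\begin{proposition}\label{prop:embed}
If $n+1\ge4m(m+1)^2$, then every set of diameter one in $\E^m$ is
isometric to a subset of $\mathcal R_n$. Consequently, for all
sufficiently large $n$, there is a set $K\subset\E^n$ of diameter one
with $n+1$ points at mutual distance one and $b(K)>n+1$.
\end{proposition}
\begin{proof}
Rescale the set to diameter $\sqrt2$. By Jung's theorem we may assume that
each of its points $u$ satisfies $\norm u^2\le m/(m+1)$. Let
$Lu\in\E^N$ have $2(m+1)^2$ coordinates equal to $u_k/(2m+2)$ and the same
number equal to $-u_k/(2m+2)$, for each $1\le k\le m$. Let its remaining
coordinates be zero. Then $L$ is a linear isometry into $\one^\perp$.
The point $x=Lu+\one/N$ belongs to $H$, and
\[
 y_j=x_j+\tfrac12\Bigl(1-\norm u^2-\frac1N\Bigr)
 \ge\frac1N-\frac1{2m+2}+\frac1{2m+2}-\frac1{2N}>0 .
\]
Thus $x\in\mathcal R$.

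For the second assertion take the largest admissible $m$, which has order
$n^{1/3}$. By~\cite{KK}, $b_m\ge1.2^{\sqrt m}>n+1$ when $n$ is large.
Embed a set attaining $b_m$ and add the vertices of the simplex. This
does not change the diameter.
\end{proof}

\section{Four-dimensional sets containing a tetrahedron}\label{sec:tetra}

Write $\E^4=H\times\E$, where now $H=\{x\in\E^4:\sum_jx_j=1\}$ is
three-dimensional. Let the four given points be $(e_j,0)$, and let
$\mathcal T$ be the intersection of the closed balls of radius $\sqrt2$
about them. For $w=(x,z)$ put
\[
 t=1-\norm x^2-z^2,\qquad
 y_j=1-\tfrac12\norm{w-(e_j,0)}^2=x_j+\tfrac12t .
\]
Then $y_j\ge0$ on $\mathcal T$. The calculation in
Lemma~\ref{lem:coordinates} now gives
\begin{gather}
 \sum_jy_j=1+2t,\qquad \norm y^2=1+t^2-z^2,\label{eq:moments4}\\
 1-\tfrac12\norm{w-w'}^2=\ip y{y'}-tt'+zz'.\label{eq:distance4}
\end{gather}
We cut $\mathcal T$ at the height $h=0.21$.

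\begin{lemma}\label{lem:upper}
No two points of $\mathcal T\cap\{z\ge h\}$ are at distance $\sqrt2$.
\end{lemma}
\begin{proof}
For such a pair, \eqref{eq:distance4} gives
\begin{equation}\label{eq:product}
 tt'=\ip y{y'}+zz'\ge zz'\ge h^2 .
\end{equation}
Suppose first that $t,t'<0$. Since $y$ is nonnegative, we have
$t\ge-\tfrac12$ and $\norm y^2\le(1+2t)^2$. By~\eqref{eq:moments4},
$z^2\ge-4t-3t^2>t^2$. Thus $z>|t|$, and similarly $z'>|t'|$, contrary
to~\eqref{eq:product}.

Hence $t,t'>0$, and $T=t+t'\ge2h$. By Cauchy--Schwarz,
\eqref{eq:moments4} and~\eqref{eq:product},
\[
 (1+T)^2=\tfrac14\Bigl(\sum_j(y_j+y_j')\Bigr)^2
 \le\norm{y+y'}^2=2+T^2-(z+z')^2 .
\]
It follows that $1\ge2T+(z+z')^2\ge4h+4h^2=1.0164$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:lower}
The set $\mathcal T\cap\{-1/\sqrt2\le z\le h\}$ is covered by four
closed balls of squared radius $0.494$.
\end{lemma}
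\begin{proof}
The centres are $c_i=(\tfrac12e_i+\tfrac18\one,\,-0.18)$ for
$1\le i\le4$. Given a point $w=(x,z)$ of the set, choose $i$ with $y_i$
largest. Expansion gives
\[
 \norm{w-c_i}^2=\tfrac{19}{16}-y_i-\tfrac12t+0.36z+0.0324 .
\]
Put $S=1+2t=\sum_jy_j$. This is positive, because
$\norm y^2\ge1-z^2>0$. From $\norm y^2\le y_iS$
and~\eqref{eq:moments4} we obtain
\[
 y_i+\frac t2\ge\frac{1+t^2-z^2}S+\frac t2
 =\frac{\tfrac54-z^2}S+\frac S2-\frac34
 \ge\sqrt{\tfrac52-2z^2}-\frac34 .
\]
Consequently
\[
 \norm{w-c_i}^2\le F(z):=1.9699+0.36z-\sqrt{\tfrac52-2z^2}.
\]
The function $F$ is convex, so it suffices to check the endpoints:
\begin{align*}
 F(-1/\sqrt2)&<1.9699-0.254-1.224=0.4919,\\
 F(h)&<1.9699+0.0756-1.552=0.4935.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tetra}]
After rescaling, $K\subset\mathcal T$. The values of $z$ on $K$ lie in an
interval of length $\sqrt2$. Reflecting $z$ if necessary, we may therefore
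assume that $z\ge-1/\sqrt2$ on $K$. The compact set $K\cap\{z\ge h\}$ has
diameter less than $\sqrt2$ by Lemma~\ref{lem:upper}. By
Lemma~\ref{lem:lower}, the rest of $K$ lies in four balls of diameter
$2\sqrt{0.494}<\sqrt2$.
\end{proof}

\section*{AI use disclosure}
The arguments in this paper were found and written by an AI system.

\end{document}
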